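\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Proper parts of generalized progressions:\\ stability, empty boxes, and size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of the loss that occurs when a generalized arithmetic
progression $P$ of rank $d$ is replaced by a proper progression inside it. Tao and
Vu showed that a fraction $d^{-O(d)}$ of the elements can be kept. We prove that a
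fraction $C^{-d}$ can be kept, with $C$ an absolute constant, and that it is enough
to shorten the lengths of $P$ while retaining its generators. An exponential loss is
unavoidable, even if arbitrary generators and an arbitrary rank are allowed. The
central result concerns the lattice of relations among the generators. It says that
all the dense sublattices of a lattice can be removed by stretching the coordinate
axes, at a total cost which is within an exponential factor of the obvious lower
bound.
\end{abstract}

\section{Introduction}
Let $G$ be an abelian group. This paper is concerned with \emph{generalized
arithmetic progressions}, that is, with sets
\begin{equation}\label{gap}
P=P(N_1,\dots,N_d)=\Big\{g_0+\sum_{i=1}^d x_ig_i\ \Big|\ x_i\in\Z,\ 0\le x_i<N_i\Big\},
\end{equation}
where $g_0,\dots,g_d\in G$ and the $N_i$ are positive integers. We call $d$ the
\emph{rank}, $g_1,\dots,g_d$ the \emph{generators}, and $N_1,\dots,N_d$ the
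\emph{lengths}. The progression is \emph{proper} if the sums in \eqref{gap} are
distinct. We ask how large a proper progression one can always find inside $P$. There
are several reasons to study this question:
\begin{itemize}
\item Freiman-type theorems describe sets in terms of progressions, and counting
arguments usually need these to be proper \cite{Bi,TV1}.
\item Properness is destroyed by forming sumsets and homomorphic images, so it has to
be restored repeatedly in the study of iterated sumsets \cite{TV2}.
\item In terms of the relations among the generators, the question asks for a converse
of Minkowski's linear forms theorem inside a prescribed box.
\end{itemize}

Tao and Vu \cite[Section 3.6]{TV1} proved that $P$ contains a proper progression of
rank at most $d$ with at least $d^{-O(d)}|P|$ elements. This is the best bound that we
know of. The available methods \cite{Bi,TV1,TV2} change the generators and compare
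progressions with sets of lattice points in convex bodies. For general convex bodies
such a comparison must lose a factor $d^{\Omega(d)}$; see \cite{HK,LR}. As far as we
know, it has been open whether a superexponential loss is necessary for progressions
themselves. We show that it is not: there are lengths $M_i\le N_i$ such that
\begin{equation}\label{main}
P(M_1,\dots,M_d)\ \text{is proper and}\quad M_1\cdots M_d\ \ge\ C^{-d}\,|P|,
\end{equation}
where $C$ is an absolute constant.

The closest work on the geometric side concerns Mordell's problem of finding a large
box, with sides parallel to the axes, that contains no nonzero point of a given
lattice \cite{Da,SW}. Shapira and Weiss \cite{SW} treated it by finding a stable
lattice in the closure of each orbit of the diagonal group, and Solan \cite{So} found
one in the orbit itself. In these results the side lengths of the box are
unrestricted. For lattices of relations the unrestricted problem is trivial, and the
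whole difficulty in \eqref{main} lies in the constraints $M_i\le N_i$.

Section \ref{s:stab} contains the main new step. It is a one-sided and quantitative
counterpart of the theorem of Shapira and Weiss, in which the coordinates may be
stretched but not compressed. In Section \ref{s:box} we use it to determine, up to an
exponential factor, the largest volume of an empty box inside a given box. Section
\ref{s:gap} contains the proof of \eqref{main} and some consequences. The appendix
shows that the exponential loss in \eqref{main} is needed, and illustrates the role of
the constraints $M_i\le N_i$.

We finish the introduction by fixing notation and recalling what we need about
lattices; see \cite{Gr,RS}. A \emph{lattice} is a discrete subgroup $L$ of a Euclidean
space, not necessarily of full rank. Its covolume in $\Span L$ is denoted by $\det L$,
with $\det\{0\}=1$. Only finitely many sublattices of $L$ have determinant below a
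given bound, so we can define
\[
\delta(L):=\min\{\det\Lambda \mid \Lambda\ \text{is a sublattice of}\ L\}\in(0,1].
\]
As in \cite{LRR}, we call $L$ \emph{weakly stable} if $\delta(L)=1$. It is
\emph{stable} if in addition $\det L=1$. A sublattice $\Lambda$ is \emph{primitive} if
$\Lambda=L\cap\Span\Lambda$. In that case $L/\Lambda$ denotes the orthogonal
projection of $L$ onto $\Lambda^\perp$, and $\det L=\det\Lambda\cdot\det(L/\Lambda)$.
Every sublattice attaining $\delta(L)$ is primitive. The following three facts will be
used.
\begin{itemize}
\item[(a)] If $\Lambda$ and $L/\Lambda$ are weakly stable, then so is $L$. Indeed, the
determinant of a sublattice $\Gamma$ is the product of $\det(\Gamma\cap\Lambda)$ and
the determinant of the image of $\Gamma$ in $L/\Lambda$.
\item[(b)] Let $T$ be a linear contraction that is injective on $\Span\Lambda$, and let
$\Gamma$ be primitive in $\Lambda$. Then $T$ induces a contraction between the quotient
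spaces, so
\[
\frac{\det(T\Lambda)}{\det(T\Gamma)}\le\frac{\det\Lambda}{\det\Gamma}.
\]
In particular $\det(T\Lambda)\le\det\Lambda$, and $L$ is weakly stable whenever its
image under such a contraction is.
\item[(c)] Let $L$ have full rank, with dual lattice $L^*$. The map
$\Lambda\mapsto L^*\cap\Lambda^\perp$ is a bijection between the primitive sublattices
of $L$ and those of $L^*$. It takes each rank to the complementary rank, and
$\det(L^*\cap\Lambda^\perp)=\det\Lambda/\det L$. In particular, $L^*$ is weakly stable
if and only if $\delta(L)=\det L$.
\end{itemize}

We also need two substantial results from the literature. The first is the restricted
invertibility theorem of Bourgain and Tzafriri \cite{BT}. We state the version of
Spielman and Srivastava \cite{SS}, with their parameter $\epsilon$ equal to $1/2$, for
the case of a projection.

\begin{thm}\label{RI}
Let $E$ be an orthogonal projection of rank $r$ on $\R^n$. There is a set
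$S\subset\{1,\dots,n\}$ with $|S|\ge\lfloor r/4\rfloor$ such that
$\|Ex\|^2\ge\frac{r}{4n}\|x\|^2$ for all $x$ supported on $S$.
\end{thm}

Regev and Stephens-Davidowitz \cite[Section 6]{RS} bounded the covering radius of a
stable lattice of rank $k$ by a multiple of $\sqrt k$ times the largest slicing
constant in dimensions up to $k$. Klartag and Lehec \cite{KL} proved that the slicing
constants are bounded. Together these give the second result.

\begin{thm}\label{RM}
There is an absolute constant $C_0$ such that, for each stable lattice $L$ of rank $k$,
every point of $\Span L$ is within Euclidean distance $C_0\sqrt k$ of $L$.
\end{thm}

Already in rank two, \eqref{main} cannot be obtained by simply increasing the lengths
for as long as the progression stays proper.

\begin{ex}
Let $G=\Z$, $g_0=0$, $g_1=1$, $g_2=q$ and $N_1=N_2=N$, where $1\le q<N$. Then
$|P|=(q+1)(N-1)+1$. The relations among the generators are the multiples of $(q,-1)$,
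so $P(M_1,M_2)$ is proper exactly when $M_1\le q$ or $M_2=1$. There are two maximal
choices of lengths. The choice $(q,N)$ keeps at least half of $P$, whereas $(N,1)$ keeps
at most a fraction $1/q$. \qed
\end{ex}

\section{Stability under diagonal scalings}\label{s:stab}
All diagonal matrices used for scaling have positive diagonal entries, and
inequalities between them are entrywise. Suppose that $D\ge I$ is diagonal and that
$DL$ is weakly stable. Since $\det(D\Lambda)\le\det D\cdot\det\Lambda$ for each
sublattice $\Lambda$, we must have $\det D\ge1/\delta(L)$. Our aim in this section is to
attain this bound up to an exponential factor.

If one settles the coordinates one at a time, each step may cost a factor of order
$\sqrt n$, and the total is again superexponential. We will instead settle a fixed
proportion of the coordinates at once. Call a sublattice $\Lambda$ of a weakly stable
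lattice \emph{tight} if $\det\Lambda=1$, and write $E_\Lambda$ for the orthogonal
projection onto $\Span\Lambda$. The first lemma is based on the usual submodularity
argument \cite{Gr}.

\begin{lemma}\label{tight}
Let $L$ be a weakly stable lattice. Then the following hold:
\begin{itemize}
\item[(i)] There are finitely many tight sublattices, and one of them, $\Lambda_0$,
contains all the others.
\item[(ii)] If $\Lambda_0$ has rank $m$, the projections $E_\Lambda$ with $\Lambda$
tight span a vector space of dimension at most $m$.
\item[(iii)] For all linear maps $T$ sufficiently close to the identity,
$\det(T\Lambda)\ge1$ for every sublattice $\Lambda$ that is not tight.
\end{itemize}
\end{lemma}

\begin{proof}
Only finitely many sublattices have determinant at most $2$. Hence there are finitely
many tight ones, and all others have determinant at least $1+\eta$ for some $\eta>0$.
This gives (iii).

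Let $\Lambda,\Lambda'$ be tight, and put $\Gamma=\Lambda\cap\Lambda'$. All three are
primitive. The contraction $I-E_\Lambda$ maps $\Lambda'/\Gamma$ onto
$(\Lambda+\Lambda')/\Lambda$, and these lattices have the same rank. Therefore
\[
1\le\det(\Lambda+\Lambda')=\det\big((\Lambda+\Lambda')/\Lambda\big)
\le\det(\Lambda'/\Gamma)=\frac1{\det\Gamma}\le1 .
\]
So $\Lambda+\Lambda'$ is tight, which proves (i). Moreover, a contraction that preserves
volume on a subspace is isometric on it. Thus $\Span(\Lambda'/\Gamma)$ is orthogonal to
$\Lambda$, and $E_\Lambda E_{\Lambda'}=E_\Gamma=E_{\Lambda'}E_\Lambda$. The projections
in (ii) therefore commute. They vanish on $\Lambda_0^\perp$ and are diagonal in a common
orthonormal basis of $\Span\Lambda_0$, and (ii) follows.
\end{proof}

The next result produces a tight sublattice of proportional rank. The entries of the
scaling are allowed to be very small, but we control how far they exceed $1$.

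\begin{prop}\label{key}
Let $L\subset\R^n$ be a weakly stable lattice of full rank. There is a matrix
$A=\diag(a_1,\dots,a_n)$ such that $AL$ is weakly stable, $AL$ has a tight sublattice of
rank at least $n/9$, and
\begin{equation}\label{excess}
\prod_{i=1}^n\max(a_i,1)\le5^n.
\end{equation}
\end{prop}

\begin{proof}
Consider the diagonal matrices $A$ for which $AL$ is weakly stable and
\[
\Phi(A):=\sum_{i=1}^na_i^{1/4}\le n .
\]
This set contains $I$. It is compact, since the conditions are closed, $a_i\le n^4$, and
$\prod a_i\ge1/\det L$. Let $A$ minimize $\Phi$ on it. From
$\log\max(a,1)\le(4/e)a^{1/4}$ and $e^{4/e}<5$ we get \eqref{excess}.

Let $\Lambda_0$ be the largest tight sublattice of $AL$, and let $m$ be its rank. Assume
that $m<n/9$. We will perturb $A$ so that $\Phi$ decreases.

We claim that there is a nonzero real matrix $U=\diag(u_1,\dots,u_n)$ such that
\begin{equation}\label{U}
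\tr(E_\Lambda U)=0,\qquad
\|E_\Lambda UE_\Lambda\|_{\rm HS}^2\le\tfrac79\,\|UE_\Lambda\|_{\rm HS}^2
\end{equation}
for every tight $\Lambda\subset AL$; here $\|\cdot\|_{\rm HS}$ is the Hilbert--Schmidt
norm. If $m=0$, any $U\ne0$ will do. If $m\ge1$, apply Theorem \ref{RI} to
$I-E_{\Lambda_0}$, whose rank $r=n-m$ exceeds both $8m$ and $8n/9$. We obtain a set $S$
with $|S|\ge2m\ge m+1$ such that
\begin{equation}\label{S}
\|E_{\Lambda_0}x\|^2\le\tfrac79\|x\|^2\quad\text{for all $x$ supported on $S$.}
\end{equation}
By Lemma \ref{tight}(ii), the equations $\tr(E_\Lambda U)=0$ impose at most $m$
independent linear conditions. Hence they have a nonzero solution with $u_i=0$ for
$i\notin S$. Each column of $UE_\Lambda$ is then supported on $S$. Since
$\Lambda\subset\Lambda_0$, applying \eqref{S} to these columns gives the inequality in
\eqref{U}.

For small real $s$, put $T_s=(I+sU)^3$. Let $\Lambda\subset AL$ be tight. If
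$UE_\Lambda=0$, then $T_s\Lambda=\Lambda$. Otherwise, let $W$ be a matrix whose columns
form an orthonormal basis of $\Span\Lambda$, so that $WW^t=E_\Lambda$. Then
\[
\det(T_s\Lambda)^2=\det\big(W^t(I+sU)^6W\big)
=\det\big(I+6sW^tUW+15s^2W^tU^2W+O(s^3)\big).
\]
Using $\log\det(I+Z)=\tr Z-\frac12\tr Z^2+O(\|Z\|^3)$ and \eqref{U}, we find
\begin{align*}
2\log\det(T_s\Lambda)
&=6s\tr(E_\Lambda U)
+s^2\big(15\|UE_\Lambda\|_{\rm HS}^2-18\|E_\Lambda UE_\Lambda\|_{\rm HS}^2\big)+O(s^3)\\
&\ge s^2\|UE_\Lambda\|_{\rm HS}^2+O(s^3).
\end{align*}
This is nonnegative for small $s$ of either sign. By Lemma \ref{tight}(i) and (iii),
$T_sAL$ is therefore weakly stable for all sufficiently small $|s|$. On the other hand,
\[
\Phi(T_sA)=\sum_{i=1}^na_i^{1/4}(1+su_i)^{3/4}
\]
is a strictly concave function of $s$. Thus one of $\Phi(T_sA)$ and $\Phi(T_{-s}A)$ is
smaller than $\Phi(A)$, contrary to the choice of $A$.
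\end{proof}

We now apply Proposition \ref{key} to a dual lattice and iterate. The dimensions
decrease geometrically, so the product of all the losses is exponential.

\begin{thm}\label{stretch}
For every lattice $L\subset\R^n$ there is a diagonal matrix $D\ge I$ such that $DL$ is
weakly stable and
\[
\det D\le\frac{10^{8n}}{\delta(L)} .
\]
\end{thm}

\begin{proof}
Put $\gamma=(5\sqrt2)^9$. We prove the following statement by induction on $k$, for all
$n$ simultaneously: if $\delta(L)$ is attained by a sublattice $\Lambda$ of rank $k$,
then $D$ can be chosen with
\begin{equation}\label{ind}
\det D\le2^{n/2}\gamma^k/\delta(L).
\end{equation}
This suffices, as $k\le n$ and $\sqrt2\,\gamma<10^8$. For $k=0$ we take $D=I$, so assume
that $k\ge1$.

We first observe that it is enough to make $D\Lambda$ weakly stable. Indeed, let
$D\ge I$ and $\Lambda\subset\Lambda'\subset L$. By (b), applied to the contraction
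$D^{-1}$, and by the minimality of $\det\Lambda$,
\[
\frac{\det(D\Lambda')}{\det(D\Lambda)}\ge\frac{\det\Lambda'}{\det\Lambda}\ge1 .
\]
Hence $DL/D\Lambda$ is weakly stable, and (a) applies.

Next we reduce to a lattice of full rank. By the Cauchy--Binet formula, $(\det\Lambda)^2$
is the sum of the squares of the $k\times k$ minors of a basis matrix of $\Lambda$. There
are at most $2^n$ minors. So there is a set $J$ of $k$ coordinates such that the
coordinate projection $\pi_J$ maps $\Lambda$ bijectively onto a full-rank lattice
$L_1\subset\R^J$ with
\begin{equation}\label{L1}
\det L_1\ge2^{-n/2}\delta(L).
\end{equation}
For every primitive $\Gamma\subset\Lambda$, fact (b) gives
$\det L_1/\det(\pi_J\Gamma)\le\det\Lambda/\det\Gamma\le1$. Thus $\delta(L_1)=\det L_1$,
and $L_1^*$ is weakly stable by (c).

Apply Proposition \ref{key} to $L_1^*$, obtaining $A=\diag(a_i)_{i\in J}$, and put
$L_2=A^{-1}L_1$. Then $L_2^*=AL_1^*$ is weakly stable and has a tight sublattice of rank
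at least $k/9$. By (c),
\[
\delta(L_2)=\det L_2=\det L_1/\det A,
\]
and this value is attained by a sublattice of rank at most $8k/9$. The induction
hypothesis in $\R^J$ yields a diagonal matrix $D_2\ge I$ such that $D_2L_2$ is weakly
stable and
\begin{equation}\label{D2}
\det D_2\le2^{k/2}\gamma^{8k/9}\,\frac{\det A}{\det L_1}.
\end{equation}

Let $D_J=D_2\diag(\max(a_i^{-1},1))_{i\in J}$, and extend it to a diagonal matrix $D$ on
$\R^n$ by putting $1$ in the remaining positions. Then $D\ge I$ and $D_J\ge D_2A^{-1}$.
The contraction $D_2A^{-1}D_J^{-1}\pi_J$ maps $D\Lambda$ onto $D_2L_2$ and is injective on
$\Span D\Lambda$. Hence $D\Lambda$ is weakly stable by (b). Finally,
$a_i\max(a_i^{-1},1)=\max(a_i,1)$, so \eqref{D2}, \eqref{excess} and \eqref{L1} give
\[
\det D\le\frac{2^{k/2}\gamma^{8k/9}\,5^k}{\det L_1}
=\frac{\gamma^k}{\det L_1}\le\frac{2^{n/2}\gamma^k}{\delta(L)} .
\]
This is \eqref{ind}.
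\end{proof}

\section{Empty boxes}\label{s:box}
Given a lattice $L\subset\R^n$, we say that the box $\prod_{i=1}^n[-b_i,b_i]$ is
\emph{empty} if it meets $L$ only at the origin. In this section we show that
$\delta(L)$ governs the size of the empty boxes inside $[-1,1]^n$. Any other enclosing
box reduces to this one by a diagonal change of variables. We begin with the upper
bound.

\begin{lemma}\label{upper}
Let $Y\subset[0,1]^n$ be a Borel set in which no two distinct points are congruent
modulo $L$. Then $\vol Y\le2^{n/2}\delta(L)$.
\end{lemma}

\begin{proof}
Let $\Lambda$ attain $\delta(L)$, and put $V=\Span\Lambda$ and $k=\dim V$. Each slice
$Y\cap(x+V)$ embeds in $(x+V)/\Lambda$, so its $k$-dimensional volume is at most
$\det\Lambda$. The projection of $[0,1]^n$ onto $V^\perp$ is a zonotope. Its volume is
the sum of the absolute values of the maximal minors of a matrix whose rows form an
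orthonormal basis of $V^\perp$. The squares of these minors add up to $1$, so the volume
is at most $\binom nk^{1/2}\le2^{n/2}$. The claim follows from Fubini's theorem.
\end{proof}

For the lower bound we need to know that a weakly stable lattice has few points in the
cube. This reverse Minkowski estimate is a known consequence of Theorem \ref{RM}; we
include the short derivation.

\begin{lemma}\label{count}
If $L\subset\R^n$ is weakly stable, then $|L\cap[-1,1]^n|\le C_1^n$, where
$C_1=e^{\pi(1+C_0)^2}$.
\end{lemma}

\begin{proof}
We may assume that $V=\Span L$ has dimension $k\ge1$. The invertible contractions
$T:V\to V$ for which $TL$ is weakly stable form a nonempty compact set, since they
satisfy $|\det T|\ge1/\det L$. Choose one with $|\det T|$ minimal, and let $\Lambda_0$ be
the largest tight sublattice of $TL$. If $\Lambda_0$ did not span $V$, we could contract
its orthogonal complement in $V$ slightly. This fixes all tight sublattices, so it
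preserves weak stability by Lemma \ref{tight}(iii), contradicting minimality. Hence $TL$
is stable.

The map $T$ embeds $L\cap[-1,1]^n$ in the set of points of $TL$ of norm at most
$\sqrt n$. The Voronoi cells of these points have volume $1$. By Theorem \ref{RM} they
lie in the ball in $V$ of radius $\rho=(1+C_0)\sqrt n$. This ball has volume at most
$e^{\pi\rho^2}\int_Ve^{-\pi\|x\|^2}dx=e^{\pi\rho^2}$.
\end{proof}

The remaining lattice points are removed by choosing a least representative of each
coset. The idea goes back to Gomory's irreducible points \cite{Go}, and is also familiar
from the standard monomials of a lattice ideal.

\begin{lemma}\label{order}
Let $L\subset\R^n$ be a lattice and $N=|L\cap[-1,1]^n|$. There is an empty box with
$0<b_i\le1$ and $\prod b_i\ge49^{-n}N^{-2}$.
\end{lemma}

\begin{proof}
Order $\R^n$ by comparing the vectors $(\sum_ix_i,x_1,\dots,x_n)$ lexicographically.
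This is a translation invariant total order $\prec$. Let
$\Sigma=\{x\in[0,\infty)^n\mid\sum_ix_i\le n\}$, and let $X$ be the Borel set of those
$x\in\Sigma$ that are least in the finite set $(x+L)\cap\Sigma$.

If $x\in X$, then no nonzero $v\in L$ satisfies $|v_i|\le x_i$ for all $i$. Otherwise,
after replacing $v$ by $-v$ if necessary, we would have $0\prec v$, and $x-v$ would be a
smaller element of $(x+L)\cap\Sigma$.

Since $[0,1]^n\subset\Sigma$, the translates $X+v$, $v\in L$, cover $[0,1]^n$. Each coset
of $L$ has at most $N$ points in $[0,1]^n$, and therefore
\[
1\le\int_X\big|(x+L)\cap[0,1]^n\big|\,dx\le N\vol X .
\]
Put $h(x)=\prod_i\min(x_i,1)$. As $e^{n-\sum x_i}\ge1$ on $\Sigma$,
\[
\int_Xh(x)^{-1/2}dx\le\Big(e\int_0^\infty\min(t,1)^{-1/2}e^{-t}\,dt\Big)^n
\le(2e+1)^n<7^n .
\]
Consequently some $x\in X$ satisfies $h(x)^{-1/2}<7^nN$. Take $b_i=\min(x_i,1)$.
\end{proof}

The square in Lemma \ref{order} is harmless when $N$ is only exponential in $n$, and
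Theorem \ref{stretch} reduces the general case to this one.

\begin{thm}\label{box}
There is an absolute constant $c>0$ such that the following hold for every lattice
$L\subset\R^n$:
\begin{itemize}
\item[(i)] Every empty box with $0<b_i\le1$ satisfies $\prod b_i\le2^{n/2}\delta(L)$.
\item[(ii)] Some empty box with $0<b_i\le1$ satisfies $\prod b_i\ge c^n\delta(L)$.
\end{itemize}
\end{thm}

\begin{proof}
Part (i) is Lemma \ref{upper} with $Y=\prod[0,b_i]$. For (ii), let
$D=\diag(d_1,\dots,d_n)$ be given by Theorem \ref{stretch}. By Lemmas \ref{count} and
\ref{order}, the lattice $DL$ has an empty box with $0<b_i'\le1$ and
$\prod b_i'\ge(49C_1^2)^{-n}$. The numbers $b_i=b_i'/d_i$ define an empty box for $L$,
and $b_i\le1$ because $D\ge I$. So (ii) holds with $c=(49\cdot10^8C_1^2)^{-1}$.
\end{proof}

\section{Proper progressions}\label{s:gap}
We return to the progression \eqref{gap}. Whether $P(M_1,\dots,M_d)$ is proper depends
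only on the kernel
\[
K=\Big\{x\in\Z^d\ \Big|\ \sum_{i=1}^dx_ig_i=0\Big\}.
\]
Indeed, it is proper exactly when no nonzero $x\in K$ satisfies $|x_i|\le M_i-1$ for all
$i$. To take the given lengths into account, put
\[
R=\diag(N_1,\dots,N_d),\qquad L_P=R^{-1}K.
\]
We can now prove \eqref{main}.

\begin{thm}\label{gapthm}
There is an absolute constant $C$ with the following property. For every progression
$P=P(N_1,\dots,N_d)$ in an abelian group, there are integers $1\le M_i\le N_i$ such that
$Q=P(M_1,\dots,M_d)$ is proper and $|Q|\ge C^{-d}|P|$.
\end{thm}

\begin{proof}
For each element of $P$ choose one coefficient vector in \eqref{gap} that represents it.
Let $X\subset\Z^d$ be the set of chosen vectors, and put $Y=R^{-1}(X+[0,1)^d)$. Then
$Y\subset[0,1]^d$ and $\vol Y=|P|/\det R$. Since $K\subset\Z^d$ and the elements of $X$
are incongruent modulo $K$, no two distinct points of $Y$ are congruent modulo $L_P$.
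Lemma \ref{upper} gives
\begin{equation}\label{Pupper}
|P|\le2^{d/2}\delta(L_P)\det R .
\end{equation}
Apply Theorem \ref{box}(ii) to $L_P$, and put $M_i=\lceil b_iN_i\rceil$. Then
$1\le M_i\le N_i$. If $x\in K$ and $|x_i|\le M_i-1$ for all $i$, then $|x_i|/N_i<b_i$ for
all $i$, so $x=0$. Thus $Q$ is proper, and
\begin{equation}\label{Qlower}
|Q|=\prod_{i=1}^dM_i\ge c^d\,\delta(L_P)\det R .
\end{equation}
By \eqref{Pupper} and \eqref{Qlower}, the theorem holds with $C=\sqrt2/c$.
\end{proof}

The same estimates express the size of an arbitrary progression through a single
determinant. No assumption is made on the group, the generators, or the relative sizes
of the lengths.

\begin{cor}
Every progression $P$ of rank $d$ satisfies
\[
c^d\,\delta(L_P)\le\frac{|P|}{N_1\cdots N_d}\le2^{d/2}\,\delta(L_P).
\]
\end{cor}

\begin{proof}
Combine \eqref{Pupper} and \eqref{Qlower} with $Q\subset P$.
\end{proof}

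For applications to sumsets one often needs more than properness \cite{TV2}. Given a
positive integer $t$, we call $P(M_1,\dots,M_d)$ \emph{$t$-proper} if the progression
with the same generators and lengths $t(M_i-1)+1$ is proper.

\begin{cor}
For every $t\ge1$, the progression $P$ contains a $t$-proper progression $Q_t$ with the
same generators such that $|Q_t|\ge(Ct)^{-d}|P|$. Moreover, $P$ is covered by at most
$(4Ct)^d$ translates of $Q_t$.
\end{cor}

\begin{proof}
Take $M_i$ from Theorem \ref{gapthm}, and let $Q_t$ have lengths $\lceil M_i/t\rceil$.
Since $t(\lceil M_i/t\rceil-1)+1\le M_i$, it is $t$-proper, and
$|Q_t|\ge t^{-d}\prod M_i$.

For the last claim we use Ruzsa's covering argument. Choose a maximal set $Z\subset P$
for which the sets $z+Q_t$, $z\in Z$, are disjoint. They lie in $P+P$, which is covered
by $2^d$ translates of $P$. Hence $|Z|\le(2Ct)^d$. By maximality $P\subset Z+Q_t-Q_t$,
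and $Q_t-Q_t$ is covered by $2^d$ translates of $Q_t$.
\end{proof}

\section*{Appendix: two examples}
The first example shows that Theorem \ref{gapthm} has the right order. The second
separates it from the problem with unrestricted side lengths.

\medskip\noindent{\bf 1)} An exponential loss occurs even if the proper progression may
have any generators and any rank. Let $H\subset\Z^2$ be the progression with base point
$0$, generators $(1,0),(0,1),(1,1)$, and all lengths equal to $2$. It has seven elements.
The Cartesian power $P=H^m\subset\Z^{2m}$ is a progression of rank $d=3m$.

\begin{prop}
Every proper progression $Q\subset H^m$ satisfies
$|Q|\le2^{11m/4}\le0.99^d\,|P|$.
\end{prop}

\begin{proof}
Let $Q$ have lengths $M_i$, and choose its coefficients independently and uniformly. The
resulting point $(\xi_1,\dots,\xi_m)$ is uniform on $Q$. By subadditivity of entropy, it
suffices to show that each $\xi_j\in H$ has entropy at most $11/4$ bits.

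Fix $j$, and let $(p_i,q_i)\in\Z^2$ be the $j$-th component of the $i$-th generator of
$Q$. Each of the linear forms $x$, $y$ and $x-y$ varies by $2$ on $H$. Hence
\[
\sum_i(M_i-1)\big(|p_i|+|q_i|+|p_i-q_i|\big)\le6 .
\]
The second factor is at least $2$ when $(p_i,q_i)\ne0$, so the numbers $M_i-1$ for these
indices add up to at most $3$. The product of the corresponding $M_i$ is therefore either
at most $6$ or equal to $8$. In the first case the entropy of $\xi_j$ is at most
$\log_26<11/4$. In the second case $\xi_j$ is a function of eight equally likely
outcomes and takes at most seven values. Its entropy is then at most
$\frac68\cdot3+\frac28\cdot2=\frac{11}4$. Finally, $2^{11/4}/7<0.99^3$.
\end{proof}

Thus the best constant $C$ in Theorem \ref{gapthm} is larger than $1$. We have not
determined its value.

\medskip\noindent{\bf 2)} Suppose that $g_1,\dots,g_d$ generate a finite group $G$, and
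let $M_i$ be the index of $\langle g_1,\dots,g_{i-1}\rangle$ in
$\langle g_1,\dots,g_i\rangle$. Then $P(M_1,\dots,M_d)$ is proper and equals $G$. Without
the constraints $M_i\le N_i$ there is consequently no loss at all. For $G=\Z/p\Z$ with
$p$ prime and nonzero generators, these lengths are $(p,1,\dots,1)$. Now suppose that all
the $N_i$ are close to $p^{1/d}$ and that $|P|$ is comparable to $p$. Truncating the
lengths to $\min(M_i,N_i)$ leaves only about $p^{1/d}$ elements, whereas Theorem
\ref{gapthm} gives a proper part with at least $C^{-d}|P|$ elements. This is why the
condition $D\ge I$ in Theorem \ref{stretch} is essential.

\begin{thebibliography}{99}
\bibitem{Bi} Y. Bilu, Structure of sets with small sumset, Ast\'erisque 258 (1999).

\bibitem{BT} J. Bourgain and L. Tzafriri, Invertibility of ``large'' submatrices with
applications to the geometry of Banach spaces and harmonic analysis, Israel J. Math. 57
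(1987), 137--224.

\bibitem{Da} H. Davenport, Note on a result of Siegel, Acta Arith. 2 (1936), 262--265.

\bibitem{Go} R. E. Gomory, Some polyhedra related to combinatorial problems, Linear
Algebra Appl. 2 (1969), 451--558.

\bibitem{Gr} D. R. Grayson, Reduction theory using semistability, Comment. Math. Helv. 59
(1984), 600--634.

\bibitem{HK} P. van Hintum and P. Keevash, Sharp bounds for a discrete John's theorem,
Combin. Probab. Comput. 33 (2024).

\bibitem{KL} B. Klartag and J. Lehec, Affirmative resolution of Bourgain's slicing
problem using Guan's bound, Geom. Funct. Anal. 35 (2025).

\bibitem{LRR} B. Letwin, V. Reis and T. Rothvoss, Strongly log-concave measures and
lattices, arXiv:2610.29238.

\bibitem{LR} S. Lovett and O. Regev, A counterexample to a strong variant of the
polynomial Freiman--Ruzsa conjecture in Euclidean space, Discrete Anal. (2017).

\bibitem{RS} O. Regev and N. Stephens-Davidowitz, A reverse Minkowski theorem, Ann. of
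Math. 199 (2024), 1--49.

\bibitem{SW} U. Shapira and B. Weiss, Stable lattices and the diagonal group, J. Eur.
Math. Soc. 18 (2016); arXiv:1309.4025.

\bibitem{So} O. N. Solan, Stable and well-rounded lattices in diagonal orbits, Israel J.
Math. 234 (2019).

\bibitem{SS} D. A. Spielman and N. Srivastava, An elementary proof of the restricted
invertibility theorem, Israel J. Math. 190 (2012), 83--91.

\bibitem{TV1} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press,
2006.

\bibitem{TV2} T. Tao and V. Vu, John-type theorems for generalized arithmetic
progressions and iterated sumsets, Adv. Math. 219 (2008), 428--449.
\end{thebibliography}

\end{document}
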